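\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{A Short Proof of the Phragm\'en--Lindel\"of Theorem for
Subfunctions of the Stationary Schr\"odinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin and Kheyfits found the exact Phragm\'en--Lindel\"of growth rate
for weak solutions of $\Delta u\geq c(x)u$ in a cone whose boundary may
be irregular. We prove their theorem by truncating $u$ and inserting an
explicit test function in the inequality. No Dirichlet problem is solved
in the cone, the cone is not approximated by smooth ones, and regular
and irregular boundaries are treated together.
\end{abstract}

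\section{Introduction}

A subharmonic function in a cone that is nonpositive on the boundary is
either nonpositive inside or grows at a definite rate. The same
alternative holds for the \emph{subfunctions} of the operator
\[
L_c=-\Delta+c(x),\qquad c\geq0,
\]
that is, for weak solutions of $L_cu\leq0$. B.~Ya.~Levin and
A.~I.~Kheyfits \cite[Theorem 3.1]{LK} (see also the announcement
\cite{LK0}) showed that the critical rate is that of an increasing
solution $V$ of
\begin{equation}\label{ode}
(r^{n-1}V')'=r^{n-1}\bigl(\lambda_0r^{-2}+q(r)\bigr)V .
\end{equation}
Here $\lambda_0$ is the first Dirichlet eigenvalue of the spherical
cross-section of the cone, and $q\geq0$ is a radial minorant of $c$.

Their proof replaces $u^+$ by an $L_q$-harmonic majorant in a truncated
cone and computes the mean of the majorant against the first
eigenfunction. For an irregular cone they do this in a sequence of smooth
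subcones and pass to the limit in the majorants, the eigenvalues, the
eigenfunctions and the radial solutions. The last three limits rest on
Appendices B and C of \cite{LK}. We know of no other proof for arbitrary
cones.

In Section 3 we show that the majorant can be left out, and all these
limits with it. If $u$ is cut off at a level strictly above its boundary
bound, what remains vanishes near the boundary. It can therefore be
tested against functions that satisfy no boundary condition. A suitable
choice shows that its normalized mean is a convex function of one
variable. This function vanishes near the left end of its interval and
has lower limit zero at the right end, so it is zero. We then verify the
sharpness assertions, for irregular cones as well as regular ones.

The only preparation is the chain rule of Section 2. Appendix A proves
two known local facts that are stated without proof in \cite{LK}: the
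agreement of the two usual definitions of a subfunction, and the strong
maximum principle. The latter serves only to make the final inequality
strict. No result of \cite{LK} is used.

\section{Subfunctions and their truncations}

Let $\Omega\subset\R^n$, $n\geq2$, be a domain. We write
$c\in\mathcal C(\Omega)$ if $c\geq0$ and $c\in L^p_{loc}(\Omega)$ for
some $p>n/2$; this covers all the potentials of \cite{LK}. The volume
average of $f$ over the ball $B(x,\rho)$ is $\Av(f,x,\rho)$, and
$f_j$, $j=1,2,\dots$, are the mollifications of $f$ by a standard
nonnegative kernel. We put $a^+=\max\{a,0\}$. Differential inequalities
are understood in the sense of distributions.

\medskip\noindent\textbf{Definition.} An upper semicontinuous function
$u:\Omega\to[-\infty,\infty)$ is a \emph{$c$-subfunction} if
$u,\,cu\in L^1_{loc}(\Omega)$, $\Delta u\geq cu$, and
\begin{equation}\label{rep}
u(x)=\lim_{\rho\to0}\Av(u,x,\rho),\qquad x\in\Omega .
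\end{equation}

Condition \eqref{rep} only fixes the values of $u$ on a null set.
Subfunctions can also be defined by a mean-value inequality, as in
Section 2 of \cite{LK}. Appendix A shows that Theorem \ref{main} holds
with either definition.

The following lemma is the smooth form of Kato's inequality \cite{Kato},
with its usual proof.

\begin{lem}\label{kato}
Let $F\in C^2(\R)$ be convex, with $F=0$ on $(-\infty,0]$ and $F'\leq1$;
put $F(-\infty)=0$. If $u$ is a $c$-subfunction, then $w=F(u)$ is upper
semicontinuous, $0\leq w\leq u^+$, and $\Delta w\geq cw$.
\end{lem}

\noindent\textbf{Proof.} The first two assertions hold because
$0\leq F'\leq1$. Next,
\[
\Delta F(u_j)=F'(u_j)\Delta u_j+F''(u_j)|\nabla u_j|^2
\geq F'(u_j)\,(cu)_j .
\]
Here $u_j\to u$ and $(cu)_j\to cu$ in $L^1_{loc}$ and almost everywhere,
and $F'$ is bounded and continuous. Hence $\Delta w\geq c\,uF'(u)$.
Finally, $sF'(s)\geq F(s)$ by convexity, since $F(0)=0$. \fin

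For each $a>0$ there is such an $F$ that is positive exactly on
$(a,\infty)$: take $F(s)=\int_a^se^{-1/(\tau-a)}\,d\tau$ for $s>a$. We
call it $F_a$.

For the examples and the appendix we also need the classical Green
potential $g_Bf(x)=\int_Bg_B(x;y)f(y)\,dy$ of a ball $B\Subset\Omega$ of
radius $\rho$, normalized by $\Delta g_Bf=-f$. Since $p>n/2$, H\"older's
inequality shows that $g_Bc$ is continuous in $\overline B$, vanishes on
$\partial B$, and satisfies
\begin{equation}\label{small}
0\leq g_Bc\leq b(n,p)\,\rho^{2-n/p}\,\|c\|_{L^p(B)} .
\end{equation}

\section{The Phragm\'en--Lindel\"of theorem in an arbitrary cone}

The model for our argument is a classical theorem in the half-plane.

\medskip
\emph{If $w\geq0$ is subharmonic for $\Re z>0$ and vanishes continuously
on the imaginary axis, then
$r^{-1}\int_{-\pi/2}^{\pi/2}w(re^{i\theta})\cos\theta\,d\theta$ is a
nondecreasing function of $r$ and a convex function of $r^{-2}$.}
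\medskip

The monotonicity is due to Ahlfors \cite{Ahl}, whose proof was simplified
by Dinghas; for the full statement see Tsuji \cite{Tsu}. Such means were
studied in half-spaces by Huber \cite{Hub} and in cones by Yoshida
\cite{Yos}. The Phragm\'en--Lindel\"of theorem for subharmonic functions
in cones goes back to Deny and Lelong \cite{DL}, and later results for
subfunctions are in Qiao and Deng \cite{QD}. Thus the convexity of the
mean is an old idea. Two more of our ingredients occur, at separate
places, in the proof in \cite{LK}: test functions of product form, and a
perturbation that makes the subfunction vanish near the boundary. What we
add is the observation that these two, used together on the subfunction
itself, make the rest of that proof unnecessary.

Let $D$ be a domain on the unit sphere $S\subset\R^n$ with nonpolar
boundary, and let
\[
K=\{r\theta:\ r>0,\ \theta\in D\}.
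\]
Note that the vertex belongs to $\partial K$. Let $\lambda_0>0$ and
$\varphi_0$ be the first Dirichlet eigenvalue and eigenfunction of the
Laplace--Beltrami operator $\Delta^*$ in $D$, so that
\begin{equation}\label{eig}
\varphi_0\in C^\infty(D),\qquad \varphi_0>0,\qquad
\Delta^*\varphi_0=-\lambda_0\varphi_0 .
\end{equation}
Let $c\in\mathcal C(K)$, and let $q$ be a measurable function with
$0\leq q(|x|)\leq c(x)$ in $K$. Then $q\in L^1_{loc}(0,\infty)$. Let $V$
be a positive increasing solution of \eqref{ode} on $(0,\infty)$; this
means that $V$ and $V'$ are locally absolutely continuous and the
equation holds almost everywhere.

\begin{theor}[Levin--Kheyfits]\label{main}
$1^\circ$ Let $u$ be a $c$-subfunction in $K$ and $A\in\R$. Suppose that
\begin{equation}\label{bdry}
\limsup_{K\ni x\to\xi}u(x)\leq A\qquad\mbox{for every }\xi\in\partial K
\end{equation}
and
\begin{equation}\label{growth}
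\liminf_{r\to\infty}\frac1{V(r)}\int_Du^+(r\theta)\varphi_0(\theta)\,
d\sigma(\theta)=0 .
\end{equation}
Then either $u<A^+$ throughout $K$, or $u\equiv A^+$.

$2^\circ$ The bound $A^+$ cannot be lowered. Let $A<0$. If $c$ is not
zero almost everywhere, some $u$ satisfying the hypotheses of $1^\circ$
has $\sup u>A$. If $\inf c>0$, for instance if $c=q+1$, some such $u$ has
$\sup u=0$.

$3^\circ$ The rate $V$ is exact. For $c(x)=q(|x|)$ there is a
$c$-subfunction that satisfies \eqref{bdry} with $A=0$, has a bounded
quotient in \eqref{growth}, and takes positive values.
\end{theor}

\noindent\textbf{Remark 3.1.} The alternative $u\equiv A^+$ is omitted in
\cite{LK}. It has to be allowed, as $u\equiv0$, $A=0$ shows. \fin

\noindent\textbf{Remark 3.2.} The proof of $1^\circ$ uses only
\eqref{ode}, \eqref{eig} and $V>0$. It therefore applies to every domain
$D\subset S$ and every pair of positive solutions of these two equations,
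whatever their boundary behavior. \fin

\noindent\textbf{Proof of Part $1^\circ$.}
\emph{Truncation.} Fix $a>A^+$ and put $w=F_a(u)$. By Lemma \ref{kato},
$w$ is locally bounded and $\Delta w\geq cw\geq qw$. By \eqref{bdry} and
upper semicontinuity, each set
\[
E_R=\{x\in K:\ |x|\leq R,\ u(x)\geq a\}
\]
is a compact subset of $K$, and $w=0$ at all other points of $K$ with
$|x|\leq R$. Define
\[
t=t(r)=\int_1^r\frac{ds}{s^{n-1}V(s)^2},\qquad
N(t)=\frac1{V(r)}\int_Dw(r\theta)\varphi_0(\theta)\,d\sigma(\theta).
\]
The variable $t$ increases with $r$ and ranges over an open interval $I$.
Since $E_R$ is compact, the integrand in $N$ is bounded for $r\leq R$ and
vanishes for small $r$. Hence $N$ is locally bounded, vanishes near the
left end of $I$, and is upper semicontinuous by Fatou's lemma.

\emph{The test function.} For $0\leq\eta\in C_0^\infty(I)$ put
$\psi(r\theta)=\eta(t(r))V(r)\varphi_0(\theta)$. By \eqref{ode} and
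\eqref{eig},
\[
\Delta\psi-q\psi
=\frac{\varphi_0}{r^{n-1}V}\,\frac d{dr}
 \Bigl(r^{n-1}V^2\,\frac d{dr}\,\eta(t(r))\Bigr)
=\frac{\varphi_0}{r^{n-1}V}\,\eta''(t)\,\frac{dt}{dr}.
\]
Testing $\Delta w\geq qw$ with $\psi$ gives
\begin{equation}\label{key}
0\leq\int_Kw\,(\Delta\psi-q\psi)\,dx=\int_IN(t)\,\eta''(t)\,dt .
\end{equation}
To see that $\psi$ is admissible, take $R$ so that $\psi=0$ for
$|x|\geq R$, and take $0\leq\chi\in C_0^\infty(K)$ equal to $1$ near
$E_R$. Replacing $\psi$ by $\chi\psi$ does not change the integral over
$K$. For large $j$ the mollifications $(\chi\psi)_j$ are nonnegative
functions in $C_0^\infty(K)$. They tend to $\chi\psi$ uniformly, and
their Laplacians tend to $\Delta(\chi\psi)$ in $L^1$. As $w$ is locally
bounded and $q$ is locally integrable, \eqref{key} follows.

\emph{Convexity.} By \eqref{key}, $N''\geq0$, so $N$ agrees almost
everywhere with a convex function $\widetilde N$
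\cite[Theorem 4.1.6]{Hor}. Since $\widetilde N$ is continuous and $N$ is
upper semicontinuous, $0\leq\widetilde N\leq N$ everywhere. The convex
function $\widetilde N$ vanishes near the left end of $I$, so it is
nondecreasing. By \eqref{growth} and $w\leq u^+$, its lower limit at the
right end is $0$. Thus $\widetilde N\equiv0$, and $w=0$ almost
everywhere. This says that $u\leq a$ almost everywhere, and by
\eqref{rep} everywhere. Letting $a\downarrow A^+$ we obtain $u\leq A^+$.

Finally, $u-A^+$ is a nonpositive $c$-subfunction, since $cA^+\geq0$. By
the strong maximum principle (Lemma \ref{smp}) it is either negative
everywhere or identically zero. \fin

\noindent\textbf{Proof of Part $2^\circ$.} Take a ball $B\Subset K$ with
$\int_Bc>0$, and extend $U=g_Bc$ by zero. Then $U$ is continuous, and
$\Delta U\geq-c$ in $K$, because $g_B(\cdot\,;y)$ extended by zero is
subharmonic off $y$. With $M=\max U>0$, put
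\[
u=A\Bigl(1-\frac U{M+1}\Bigr).
\]
Then $u=A$ outside $B$, $\max u=A/(M+1)\in(A,0)$, and
$\Delta u\geq cA/(M+1)\geq cu$. This is the first example.

If $c\geq c_0>0$ and $B$ has radius $\rho$, then $M\geq c_0\rho^2/(2n)$.
Choose a locally finite sequence of disjoint closed balls in $K$ whose
radii tend to infinity. Define $u$ as above in each of them, and put
$u=A$ elsewhere. Then $\sup u=0$. \fin

\noindent\textbf{Proof of Part $3^\circ$.} As in \cite{LK}, consider the
positive solution $V\varphi_0$ of $\Delta u=qu$. Its quotient in
\eqref{growth} is constant. Integrating \eqref{ode} over $(r/2,r)$ gives
$V'(r)\geq bV(0+)/r$ with $b>0$, which forces $V(0+)=0$. Being a
Dirichlet eigenfunction, $\varphi_0$ is bounded and tends to zero on
$\partial D$ outside the polar set $E$ of irregular points. So if $E$ is
empty, as it always is for $n=2$, then $V\varphi_0$ is the required
example.

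If $E$ is not empty, then $n\geq3$ and the example needs a correction.
The cone over $E$ is polar, being locally a diffeomorphic image of the
product of a polar set and an interval. Hence some positive superharmonic
function $P$ in $\R^n$ equals $+\infty$ on it \cite[Section 5.1]{AG}. The
means of $P$ over the spheres $|x|=r$ are finite and monotone in $r$, so
$qP\in L^1_{loc}(K)$. For $\varepsilon>0$ the function
$u=V\varphi_0-\varepsilon P$ is a subfunction, since
$\Delta u\geq qV\varphi_0\geq qu$. It satisfies \eqref{bdry} with $A=0$
at every boundary point, and $u^+\leq V\varphi_0$. For small
$\varepsilon$ it takes positive values. \fin

\appendix
\section{Local properties of subfunctions}

In Section 2 of \cite{LK} a subfunction is an upper semicontinuous
function $u\not\equiv-\infty$ such that, for every $x\in\Omega$ and all
small balls $B=B(x,\rho)$,
\begin{equation}\label{mv}
u(x)\leq\int_{\partial B}u(y)\,
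\frac{\partial G_B(x;y)}{\partial n(y)}\,d\sigma(y).
\end{equation}
Here $G_B$ is the positive Green function of $L_c$ in $B$ and $n(y)$ is
the inward normal, so the kernel is nonnegative. The right-hand side is
$h(x)$, where $h$ solves the Dirichlet problem for $L_c$ in $B$ with data
$u$. For bounded data this means that
\begin{equation}\label{dir}
h=H-g_B(ch),
\end{equation}
where $H$ is the classical Poisson integral of the same data.

Taking the data $1$ in \eqref{dir}, we see that the kernel has mass at
most $1$. Therefore $\max\{u,-1\}$ satisfies \eqref{mv} whenever $u$
does. Replacing $u$ and $A$ by $\max\{u,-1\}$ and $\max\{A,-1\}$ preserves
\eqref{bdry} and \eqref{growth}, and does not alter the conclusion of
Theorem \ref{main}, Part $1^\circ$. So the first part of the next lemma
carries Part $1^\circ$ over to the definition \eqref{mv}. The second part
does the same for the examples.

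\begin{lem}\label{equiv}
Let $c\in\mathcal C(\Omega)$.

$1^\circ$ A locally bounded upper semicontinuous function satisfying
\eqref{mv} is a $c$-subfunction in the sense of Section 2.

$2^\circ$ Every $c$-subfunction in the sense of Section 2 satisfies
\eqref{mv}.
\end{lem}

\noindent\textbf{Proof.} $1^\circ$ We work in a ball $B_0\Subset\Omega$
in which $|u|\leq M$. For small $B=B(x,\rho)\Subset B_0$ we have
$|h|\leq M$, so \eqref{mv} and \eqref{dir} give
\begin{equation}\label{sub}
u\leq H+Mg_Bc
\end{equation}
at the center of $B$. The Poisson integral of $v=u-Mg_{B_0}c$ in $B$ is
$H-Mg_{B_0}c+Mg_Bc$. Thus \eqref{sub} at the center is the classical
mean-value inequality for $v$, and $v$ is subharmonic. It follows that
\eqref{rep} holds, that \eqref{sub} holds throughout $B$, and that
$\mu=\Delta u-cu$ is a signed Radon measure with nonnegative singular
part. It remains to show that the density of $\mu$ is nonnegative.

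By \eqref{dir} and \eqref{sub}, $h\geq u-\varepsilon_\rho$ in $B$, where
$\varepsilon_\rho=2M\max g_Bc\to0$ as $\rho\to0$ by \eqref{small}. The
Riesz formula $u=H-g_B(\Delta u)$ and the inequality $u(x)\leq h(x)$ give
$g_B(\Delta u)(x)\geq g_B(ch)(x)$. Hence
\[
\frac{g_B\mu(x)}{g_B1(x)}\geq-\varepsilon_\rho\,\frac{g_Bc(x)}{g_B1(x)} .
\]
Since $g_B(x;y)$ is a decreasing function of $|y-x|$, the left-hand side
is a weighted mean of the ratios $\mu(B(x,s))/|B(x,s)|$, $0<s<\rho$. By
Lebesgue's differentiation theorem it tends to the density of $\mu$ at
almost every $x$. For the same reason the quotient on the right tends to
$c(x)<\infty$ almost everywhere. So the density is nonnegative.

$2^\circ$ Let $h$ solve the Dirichlet problem for $L_c$ in
$B=B(x,\rho)\Subset\Omega$ with continuous data $f\geq u$. For $a>0$ the
function $w=F_a(u-h)$ has compact support in $B$, and $\Delta w\geq0$ by
Lemma \ref{kato}. Testing with $\rho^2-|y-x|^2$ gives $\int w\leq0$.
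Hence $u(x)\leq h(x)+a$ by \eqref{rep}. Now let $a\downarrow0$, and let
$f$ decrease to $u$ on $\partial B$. \fin

The next lemma is usually deduced from the weak Harnack inequality; see
\cite{Tru} and the discussion in \cite[Section 1]{OP}. We reduce it to
the case $c=0$ by taking a geometric mean of supersolutions, a device
known from criticality theory (cf.\ \cite{Pin}).

\begin{lem}\label{smp}
Let $c\in\mathcal C(\Omega)$. A $c$-subfunction $u\leq0$ that vanishes at
one point of the domain $\Omega$ vanishes identically.
\end{lem}

\noindent\textbf{Proof.} The set $\{u=0\}=\{u\geq0\}$ is closed in
$\Omega$, so it suffices to show that it is open. Let $u(x)=0$, and put
$v=-u$, so that $\Delta v\leq cv$. By \eqref{small}, in a small ball $B$
centered at $x$ the function $P=\frac12+g_Bc$ satisfies
$\frac12\leq P\leq1$ and $\Delta P=-c$. Fix $\delta>0$ and put
$z=\sqrt{(v+\delta)P}$. The geometric mean is jointly concave and
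increases in each variable, so
\[
2\Delta\sqrt{(v_j+\delta)P_j}\leq
\sqrt{\frac{P_j}{v_j+\delta}}\;(cv)_j-\sqrt{\frac{v_j+\delta}{P_j}}\;c_j .
\]
We pass to the limit as in Lemma \ref{kato}, using Fatou's lemma for the
last term, and get
\[
2\Delta z\leq c\,(Pv-v-\delta)/z\leq0 .
\]
Therefore $\Av(z,x,\rho)$ is nonincreasing in $\rho$. For
$B(x,\rho)\Subset B$, the Cauchy--Schwarz inequality and \eqref{rep} give
\[
\Av(\sqrt{vP},x,\rho)\leq\Av(z,x,\rho)\leq
\lim_{s\to0}\sqrt{\Av(v,x,s)+\delta}=\sqrt\delta .
\]
As $\delta$ is arbitrary, $v=0$ almost everywhere in $B$, and by
\eqref{rep} everywhere in $B$. \fin

\end{document}
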